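\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand\qfor{\quad\text{for }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On spurious poles of multipoint Pad\'e approximants]{On spurious poles of multipoint Pad\'e approximants to entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 41A21, 30E10}

\begin{abstract}
We show that the strong, or multipoint, form of the Baker--Gammel--Wills conjecture is false for entire functions. Given $w\in\C$, there are points $a_n=O(n^{-1/2})$ such that, for all large $n$, the $n$th diagonal Pad\'e approximant to $ze^{z^2}$ at $a_n$ has a pole at $w$. We also show that the strong form is true for every entire function of lower order less than~1. This follows from a result on how far the interpolation points can be moved without creating spurious poles, and for order~2 the exponent in that result is best possible. Finally, we give a meromorphic function of order at most~1 for which the strong form fails.
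\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $f$ denotes a transcendental entire function and $M(r)=\max_{|z|=r}|f(z)|$. The {\it lower order} of $f$ is
\[\mu=\liminf_{r\to\infty}\frac{\log\log M(r)}{\log r}.\]
Let $Z=(z_0,\ldots,z_{2n})$ be a list of $2n+1$ points of $\C$, called {\it nodes}, which need not be distinct, and put
\[\omega_Z(z)=\prod_j(z-z_j)\quad\text{and}\quad \|Z\|=\sum_j|z_j|.\]
There are polynomials $P$ and $Q\not\equiv0$, of degree at most $n$, such that $(Qf-P)/\omega_Z$ is entire. We call any such $Q$ a {\it denominator} for $Z$. The quotient $[n/n]_Z=P/Q$ is unique, and is the diagonal {\it multipoint Pad\'e approximant} to $f$. If all the nodes equal $a$, then it is the ordinary Pad\'e approximant at $a$, which we write as $[n/n]_a$. For background, see [\ref{BGM}] and [\ref{NS}].

The approximants $[n/n]_0$ converge to $f$ in capacity [\ref{Pom}]. However, they can have {\it spurious} poles, unrelated to any singularity of $f$, and these can make the sequence diverge at every point except 0; see [\ref{Wal}]. In 1961, Baker, Gammel and Wills [\ref{BGW}] conjectured that, for a function meromorphic in the unit disc, some subsequence always converges locally uniformly away from the poles of the function. Counterexamples were found by Lubinsky [\ref{L03}] and Buslaev~[\ref{Bus}]. Neither is entire, and for entire functions the evidence has pointed the other way. For instance, the conjecture holds if the Taylor coefficients decrease very rapidly, and for a set of entire functions of the second category~[\ref{L85}].

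In [\ref{L19}], Lubinsky considered a strong form of the conjecture for entire functions, in which the nodes are free to move. We say that $f$ {\it satisfies the strong form} if there is an infinite set $S\subset\N$ such that
\[[n/n]_{Z_n}\to f\quad\text{locally uniformly in }\C,\text{ as }n\to\infty,\ n\in S,\]
whenever the nodes of all the lists $Z_n$ lie in a bounded set. He proved that most entire functions, in the sense of category, satisfy the strong form, and that so do those with smooth and rapidly decreasing coefficients. In [\ref{L18}] he related spurious poles to the occurrence of extra interpolation points. The exponential function satisfies the strong form with $S=\N$, by a theorem of Wielonsky~[\ref{Wie}]. As far as we know, it has remained open whether every entire function satisfies the strong form.

In Section~2 we show that the answer is negative, even if $S$ is allowed to depend on the nodes and even if the nodes tend to 0.

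\begin{theorem}\label{neg}
Let $f(z)=ze^{z^2}$ and let $w\in\C$. There are points $a_n=O(n^{-1/2})$ such that $[n/n]_{a_n}$ has a pole at $w$ for all sufficiently large $n$. In particular, $f$ does not satisfy the strong form.
\end{theorem}

The reason is that moving the centre through a distance of order $n^{-1/2}$ acts on the continued fraction of $f$, near its $n$th term, as the flow of the Toda lattice. The coefficients of this continued fraction alternate in sign, and Toda flows with coefficients of mixed sign are known to develop singularities; see Kodama and Ye~[\ref{KY}].

Next we ask how far the nodes can be moved safely. The following result, proved in Section~3, requires no regularity of the coefficients of $f$.

\begin{theorem}\label{pos}
Let $f$ have finite lower order $\mu$ and let $0<\beta<1/\mu$. There is an infinite set $S\subset\N$ with the following properties.
\begin{itemize}
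\item[(a)] If $n\in S$ and $Z$ is any list of $2n+1$ nodes with $\|Z\|\le n^\beta$, then no denominator for $Z$ has a zero in $\{z:|z|\le n^\beta\}$.
\item[(b)] If the nodes of the lists $Z_n$ lie in a bounded set and $\|Z_n\|\le n^\beta$ for large $n\in S$, then $[n/n]_{Z_n}\to f$ locally uniformly in $\C$ as $n\to\infty$, $n\in S$.
\end{itemize}
\end{theorem}

Here $1/\mu=\infty$ if $\mu=0$. The point of Theorem~\ref{pos} is that a single set $S$ serves for all choices of nodes. For bounded nodes we have $\|Z_n\|=O(n)$, so by taking $\beta>1$ we obtain the following.

\begin{corollary}\label{cor}
Every transcendental entire function of lower order less than~$1$ satisfies the strong form.
\end{corollary}

In Theorem~\ref{neg} we have $\mu=2$ and $\|Z_n\|=O(n^{1/2})$. Thus, for $\mu=2$, both parts of Theorem~\ref{pos} are false for every $\beta>1/\mu$.

Our final result, proved in Section~4, shows that among meromorphic functions the strong form already fails at order~1. Here $T(r,f)$ is the Nevanlinna characteristic.

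\begin{example}
There exist a transcendental meromorphic function $f$ with $T(r,f)=O(r)$, a closed disc about $0$ on which $f$ is analytic, and points $a_n$ in this disc, such that $[n/n]_{a_n}$ has a pole at $0$ for all sufficiently large $n$.
\end{example}

{\it Remark}\quad We do not decide whether the strong form can fail for an entire function whose order lies in $[1,2)$. Nor do we settle the original conjecture, with all nodes at 0, for entire functions of unrestricted growth.

\section{Proof of Theorem~\ref{neg}}

We begin by expressing the Pad\'e equations at $a$ in terms of a Jacobi matrix. The classical continued fraction for the exponential function gives
\begin{equation}\label{cf}
f(z)=\cfrac{z}{1-\cfrac{c_1z^2}{1-\cfrac{c_2z^2}{1-\cdots}}}\,,
\end{equation}
where $c_1=1$, $c_{2k}=-1/(4k-2)$ and $c_{2k+1}=1/(4k+2)$, for $k\ge1$. Note that $|c_j|\le1/j$. The denominators of the convergents are given by $q_0=q_1=1$ and $q_{j+1}=q_j-c_jz^2q_{j-1}$. They are the Pad\'e denominators of the exponential function of types $[k/k]$ and $[k-1/k]$, evaluated at $z^2$, so
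\begin{equation}\label{qlim}
q_j(z)\to e^{-z^2/2}\quad\text{as }j\to\infty,\qfor z\in\C.
\end{equation}
These facts can be found in [\ref{BGM}].

Put $\eps_j=1$ for odd $j$ and $\eps_j=\sqrt{-1}$ for even $j$, and let $\gamma_j=\eps_j|c_j|^{1/2}$, so that $\gamma_j^2=c_j$. Let $J$ be the infinite matrix, indexed by $0,1,2,\ldots\,$, with $J_{j-1,j}=J_{j,j-1}=\gamma_j$ and all other entries zero. Then $\|J\|\le2$. Define
\[\phi_j(x)=\frac{x^jq_j(1/x)}{\gamma_1\cdots\gamma_j}\quad\text{and}\quad
\mathcal L(h)=\frac1{2\pi i}\int_{|z|=1}f(z)h(1/z)\frac{dz}{z^2}.\]
By the usual correspondence between continued fractions and orthogonal polynomials, \eqref{cf} means that $\mathcal L(x^k\phi_i\phi_j)=(J^k)_{ij}$, for all $i,j,k\ge0$.

Let $\nu=2n+1$ and $|a|<1/2$. A polynomial $Q\not\equiv0$ of degree at most $n$ is a denominator for $[n/n]_a$ if and only if
\[\int_{|z|=1}\frac{z^jQ(z)f(z)}{(z-a)^\nu}\,dz=0,\qfor 0\le j<n.\]
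If we write $x^nQ(1/x)=\sum_{j=0}^n\xi_j\phi_j(x)$, then these equations are equivalent to
\begin{equation}\label{lin}
\sum_{j=0}^nG_{ij}\xi_j=0,\qfor 0\le i<n,\quad\text{where } G=(I-aJ)^{-\nu}.
\end{equation}

We write $X_m$ for the upper left $m\times m$ block of a matrix $X$, and $G^{(m)}$ for the upper left $m\times(m+1)$ block of $G$. From now on $a=t/\sqrt{2n}$ and $m\in\{n,n+1\}$, and we put
\[B_{n,m}(t)=(I-aJ_m)^\nu G^{(m)},\qquad \tau_{n,m}(t)=\det\big((I-aJ_m)^\nu G_m\big).\]

\begin{lemma}\label{limit}
There are entire functions $T_0$ and $T_1$ of order at most $2$, with $T_0(0)=T_1(0)=1$, such that the following hold.
\begin{itemize}
\item[(a)] For $t$ in any compact set, the $m\times m$ minors of $B_{n,m}(t)$ are uniformly bounded for large $n$.
\item[(b)] We have $\tau_{n,m}-T_{m\bmod2}\to0$ locally uniformly as $n\to\infty$.
\item[(c)] We have
\begin{equation}\label{toda}
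T_0T_0''-(T_0')^2=-T_1^2\quad\text{and}\quad T_1T_1''-(T_1')^2=T_0^2.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $(X\,|\,0)$ denote the matrix $X$ with a zero column appended. Then $B_{n,m}=(I\,|\,0)+K$, where
\[K=(I-aJ_m)^\nu\Big(G^{(m)}-\big((I-aJ_m)^{-\nu}\,|\,0\big)\Big).\]
The entry $(J^k)_{ij}$ is a sum over the paths from $i$ to $j$ with $k$ steps of size $\pm1$, each weighted by the product of the $\gamma_l$ along it. Subtracting the corresponding entry of $(J_m^k\,|\,0)$ leaves exactly the paths which visit $m$. So the coefficient of $a^k$ in $K_{ij}$ is a linear combination of the weights of the $k$-step paths from $i$ to $j$ which visit $m$. Each weight is multiplied by a number whose modulus is at most the coefficient of $a^k$ in $(1+a)^\nu(1-a)^{-\nu}$, and hence at most $\binom{2\nu+k-1}{k}$.

For a given $i$ there are at most $2^k$ such paths, and there are none unless $k\ge m-i$. If $k\le n/2$, then they involve only factors with $|\gamma_l|\le\sqrt{2/n}$. If $k>n/2$, then we use $|\gamma_l|\le1$ and $\binom{2\nu+k-1}{k}\le2^{9k+2}$. It follows that
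\begin{equation}\label{rows}
2^{m-i}\sum_j|K_{ij}|\le\Big(1-\frac{4|t|}n\Big)^{-2\nu}+4\sum_{k>n/2}\big(2^{11}|a|\big)^k.
\end{equation}
For $t$ in a compact set and $n$ large, the right-hand side is at most $2e^{16|t|}$. By Hadamard's inequality, every $m\times m$ minor of $B_{n,m}(t)$ then has modulus at most
\begin{equation}\label{had}
\prod_{l\ge1}\big(1+2^{1-l}e^{16|t|}\big)\le\exp\big(C(1+|t|)^2\big),
\end{equation}
where $C$ is an absolute constant. This proves part~(a).

Now let $\hat J$ be defined like $J$, with $\eps_j$ in place of $\gamma_j$, and put
\[\hat K=e^{-t\hat J_m}\big((e^{t\hat J})_m-e^{t\hat J_m}\big),\qquad
\Theta_m(t)=\det(I+\hat K)=\det\,(e^{t\hat J})_m,\]
the last equality holding because $\hat J_m$ has trace zero. Fix $k$. Modulo $t^{k+1}$, only the last $k$ rows of $K$ and $\hat K$ are non-zero. So, modulo $t^{k+1}$, both $\tau_{n,m}$ and $\Theta_m$ are determinants of size $k$, whose entries involve only those $\gamma_l$, respectively $\eps_l$, with $|l-m|\le k$. In particular, for large $m$ the coefficient of $t^k$ in $\Theta_m$ depends only on the parity of $m$. This defines formal power series $T_0$ and $T_1$ with constant term~1. As $n\to\infty$, we have $\sqrt{2n}\,\gamma_l-\eps_l\to0$ for $|l-m|\le k$ and, for fixed $j$,
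\[(2n)^{-j}\binom\nu j\to\frac1{j!}\quad\text{and}\quad(2n)^{-j}\binom{\nu+j-1}j\to\frac1{j!}.\]
Hence each Taylor coefficient of $\tau_{n,m}-T_{m\bmod 2}$ tends to 0. By \eqref{had} and Montel's theorem, $T_0$ and $T_1$ are entire of order at most~2, and part~(b) holds.

Finally, let $\psi(t)=(e^{t\hat J})_{00}$ and $H_m=\det\big(\psi^{(i+j)}\big)_{0\le i,j<m}$. The $j$th unit vector is obtained by applying to the $0$th a polynomial in $\hat J$ of degree $j$, with leading coefficient $1/(\eps_1\cdots\eps_j)$. Since $\hat J$ is symmetric, row and column operations give
\[H_m=\Theta_m\prod_{j<m}(\eps_1\cdots\eps_j)^2.\]
Sylvester's identity $H_mH_m''-(H_m')^2=H_{m+1}H_{m-1}$ therefore becomes the Toda equation
\[\Theta_m\Theta_m''-(\Theta_m')^2=\eps_m^2\,\Theta_{m+1}\Theta_{m-1}.\]
Letting $m\to\infty$ through even and through odd values, we obtain part~(c).
\end{proof}

\begin{lemma}\label{zeros}
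Each of $T_0$ and $T_1$ has a zero, and they have no common zero.
\end{lemma}

\begin{proof}
Suppose that $T_0$ has no zeros. Since its order is at most 2, the function $(T_0'/T_0)'$ is constant. By the first equation in \eqref{toda}, $T_1/T_0$ is constant, so $T_1=T_0$. The two equations in \eqref{toda} then contradict each other. The same argument applies to $T_1$.

If one of the two functions has a zero of multiplicity $k\ge1$, then the left-hand side of its equation vanishes there to order exactly $2k-2$, so the other function vanishes there to order $k-1$. At a common zero, each multiplicity would thus be smaller than the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
We treat even and odd $n$ separately, so let $n\to\infty$ with fixed parity. Let $\xi_j(t)$ be $(-1)^{n-j}$ times the minor of $B_{n,n}(t)$ obtained by omitting column $j$. Since $I-aJ_n$ is invertible, these numbers solve \eqref{lin}, and $\xi_n=\tau_{n,n}$. The corresponding polynomial is a non-zero constant multiple of
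\[Q_{n,t}(z)=\sum_{l=0}^n\xi_{n-l}(t)\,\gamma_{n-l+1}\cdots\gamma_n\,z^lq_{n-l}(z).\]
Now $|\gamma_{n-l+1}\cdots\gamma_n|^2\le(n-l)!/n!\le(e/n)^l$. So \eqref{qlim} and Lemma~\ref{limit}(a),(b) give
\[Q_{n,t}(w)\to e^{-w^2/2}\,T_{n\bmod2}(t),\quad\text{locally uniformly in }t.\]
Let $t_*$ be a zero of $T_{n\bmod2}$; then $t_*\ne0$. By Hurwitz's theorem there are $t_n\to t_*$ such that $Q=Q_{n,t_n}$ vanishes at $w$. Put $a_n=t_n/\sqrt{2n}$. Since $a_n\ne0$ and $a_n\to0$, we have $a_n\ne w$ for large $n$.

By Lemmas~\ref{limit}(b) and~\ref{zeros}, we have $\tau_{n,n+1}(t_n)\ne0$ for large $n$. Thus $G_{n+1}$ is invertible when $a=a_n$, and the system \eqref{lin} has rank $n$. Hence $Q\not\equiv0$, and $Q$ is the only denominator for $[n/n]_{a_n}$, up to a constant factor. If the numerator $P$ vanished at $w$, then $Q(z)/(z-w)$ would be another denominator, because $w\ne a_n$. Therefore $P(w)\ne0$, and $[n/n]_{a_n}$ has a pole at $w$.
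\end{proof}

\section{Proof of Theorem~\ref{pos}}

We first find two consecutive Pad\'e approximants at 0, of which the second is much better than the first on the whole of a large circle. We then show that such a pair controls all the multipoint approximants of the same degree.

We recall some standard facts about the continued fraction of $f(1/x)$ with polynomial partial quotients; see [\ref{NS}, Chapter~2]. There are integers $0=n_0<n_1<\cdots$ and polynomials $p_{n_k}$ and $q_{n_k}$ of degree at most $n_k$, with $q_{n_k}(0)=1$, such that
\[g_{n_k}=q_{n_k}f-p_{n_k}\]
has a zero at 0 of multiplicity exactly $n_k+n_{k+1}$. In particular, $q_0=1$ and $g_0=f-f(0)$. For real $t\in[n_k,n_{k+1})$ we put $(p_t,q_t,g_t)=(p_{n_k},q_{n_k},g_{n_k})$, and for $0\le a\le b$ we define
\[D_{ab}=q_bg_a-q_ag_b=p_bq_a-p_aq_b.\]
If $a$ and $b$ lie in the same interval $[n_k,n_{k+1})$, then $D_{ab}\equiv0$. If $a\in[n_j,n_{j+1})$ and $b\in[n_k,n_{k+1})$, where $j<k$, then $D_{ab}$ has degree at most $n_j+n_k$ and vanishes at 0 to order exactly $n_j+n_{j+1}$. In this case
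\begin{equation}\label{count}
D_{ab}\text{ has at most }n_k-n_{j+1}\text{ zeros in }\C\setminus\{0\},\text{ and }n_k-n_{j+1}<b-a.
\end{equation}

For a circle $\Gamma=\{z:|z|=r\}$ and a polynomial $D\not\equiv0$, we write
\[\osc D=\log\big(\max_\Gamma|D|\big/\min_\Gamma|D|\big),\]
and we put $\osc0=0$. Our first lemma is an averaged form of Cartan's lemma.

\begin{lemma}\label{osc}
Let $\Ex$ denote the mean over $r\in[\rho,2\rho]$. If the polynomial $D$ has at most $d$ zeros in $\C\setminus\{0\}$, where $d>0$, then $\Ex\exp\big(\osc D/(2d)\big)\le7$.
\end{lemma}

\begin{proof}
A zero of modulus $u>0$ contributes at most $\log\big((r+u)/|r-u|\big)$ to $\osc D$. By convexity of the exponential function, it is enough to show that
\[\Ex\big((r+u)/|r-u|\big)^{1/2}\le7.\]
If $u\ge4\rho$, then the left-hand side is at most $\sqrt3$. Otherwise it is at most $\sqrt{6\rho}\;\Ex|r-u|^{-1/2}\le\sqrt6\cdot2\sqrt2<7$.
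\end{proof}

From now on we exclude the countably many circles $\Gamma$ which contain a zero of some $q_t$, some $g_t$ or some $D_{ab}\not\equiv0$. Given $\Gamma$, we fix $z_*\in\Gamma$ and put
\[y_t=\log|q_t(z_*)/g_t(z_*)|.\]
We say that the pair $(a,b)$ {\it brackets $x\in\R$ with margin $L$} if
\begin{equation}\label{margin}
\Big|\frac{q_a}{q_b}\Big|\le\sigma e^{-L}\quad\text{and}\quad\Big|\frac{g_a}{g_b}\Big|\ge\sigma e^{L}\quad\text{on }\Gamma,\quad\text{where }\sigma=e^x\Big|\frac{g_a(z_*)}{q_b(z_*)}\Big|.
\end{equation}
At the point $z_*$, this says that $y_a\le x-L$ and $y_b\ge x+L$. The next lemma lets us pass from one pair to another by looking only at $z_*$. Its use together with Cartan's lemma is in the spirit of the avalanche principle of Goldstein and Schlag~[\ref{GS}].

\begin{lemma}\label{transfer}
Let $a\le c<d\le b$. Suppose that $(a,b)$ brackets $x$ with margin $L$, and that $y_c\le x-L$ and $y_d\ge x+L$. Suppose also that $\osc D\le\Omega$ for $D=D_{ac},D_{ad},D_{cb},D_{db}$, and that $L\ge2\Omega+3$. Then $(c,d)$ brackets $x$ with margin $L-2\Omega-3$.
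\end{lemma}

\begin{proof}
Multiply every $q_t$ by $e^{-x}$, which reduces us to the case $x=0$. Then multiply each of the four pairs $(q_t,g_t)$ by a positive constant, so that
\[|g_a|=|g_c|=|q_b|=|q_d|=1\quad\text{at }z_*.\]
These operations do not affect the statement. We now have $\sigma=1$ for both $(a,b)$ and $(c,d)$, and $|q_a|,|q_c|,|g_b|,|g_d|\le\eps$ at $z_*$, where $\eps=e^{-L}\le e^{-\Omega}/4$. Thus, at $z_*$, the numbers $|D_{ad}|$ and $|D_{cb}|$ lie in $[15/16,2]$, while $|D_{ac}|,|D_{db}|\le2\eps$.

The identities $D_{ab}q_c=D_{cb}q_a+D_{ac}q_b$ and $D_{ab}q_d=D_{db}q_a+D_{ad}q_b$, together with $|q_a/q_b|\le\eps$, give
\[\Big|\frac{q_c}{q_d}\Big|\le\frac{4\eps e^{\Omega}}{\frac{15}{16}e^{-\Omega}-2\eps^2e^{\Omega}}\le8e^{2\Omega}\eps\quad\text{on }\Gamma.\]
The same identities hold with $g$ in place of $q$, and they give the same bound for $|g_d/g_c|$. Since $8<e^3$, the result follows.
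\end{proof}

We now come to the main step.

\begin{lemma}\label{pair}
There is an absolute constant $A>1$ such that the following holds for all integers $\ell\ge\ell_0(f)$. Let $N=2^\ell$, and suppose that $\log M(R)\le N$ and $\rho=R/\ell^A\ge1$. Then there exist $r\in[\rho,2\rho]$, $\sigma>0$ and consecutive indices $m=n_k$ and $n=n_{k+1}\le N$ such that
\begin{equation}\label{dom}
|q_m|\le\sigma|q_n|/10\quad\text{and}\quad\sigma|g_n|\le|g_m|/10\quad\text{on }\Gamma=\{z:|z|=r\}.
\end{equation}
\end{lemma}

\begin{proof}
We write $C$ for various absolute constants, and put $s=2\log(\ell+1)$ and $h_j=2^{-j}N$, for $0\le j\le\ell+1$. The multiples of $h_j$ in $[0,N]$ are the {\it grid points of level $j$}. An interval between two of them is a {\it cell of level $j$} if its length is $h_j$, and a {\it window of level $j$} if its length is $h_j$ or $2h_j$. The level is regarded as part of the data of a window.

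For a window $W$ of level $j\le\ell$, let $\Omega(W)$ be the maximum of $\osc D_{ab}$ over the at most ten pairs $a<b$ of grid points of level $j+1$ in $W$, and put
\[\kappa(W)=\max\{\Omega(W)-4sh_j,0\}.\]
For windows of level $\ell+1$, put $\kappa(W)=0$.

First we choose the circle. By \eqref{count}, Lemma~\ref{osc} with $d=2h_j$, and the inequality $\max\{u,0\}\le e^u$, we have $\Ex\,\kappa(W)\le280h_je^{-s}$. There are at most $2N/h_j$ windows of level $j$, so $\Ex\sum_W\kappa(W)\le560N/(\ell+1)$. We claim that, for a suitable $C$, each of the inequalities
\begin{equation}\label{three}
\sum_W\kappa(W)\le\frac{CN}{\ell+1},\qquad\osc q_N\le CN,\qquad\min_\Gamma|g_0|\ge e^{-CN}
\end{equation}
fails on at most a quarter of $[\rho,2\rho]$. For the first two, this follows from Lemma~\ref{osc} and Markov's inequality. For the third we use the minimum modulus theorem [\ref{Lev}, Chapter~I, Theorem~11]: if $h$ is entire and $h(0)=1$, then
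\[\log|h(z)|\ge-C\log\max_{|\zeta|=4e\rho}|h(\zeta)|,\qfor|z|\le2\rho,\]
outside discs whose radii have sum at most $\rho/8$. We apply this to $h=g_0/(cz^{n_1})$, where $cz^{n_1}$ is the first term in the Taylor series of $g_0$, taking $\ell_0$ so large that $R\ge4e\rho$ and $N\ge|\log|c||$. We fix a circle $\Gamma$ for which \eqref{three} holds.

Next we assign a margin to each window. Put $L(W)=3$ if $W$ has level $\ell+1$. If $W$ has level $j\le\ell$, put
\[L(W)=2\Omega(W)+3+\max L(W'),\]
where the maximum is over the windows $W'\subset W$ of level $j+1$. By downward induction on $j$,
\begin{equation}\label{Lbound}
L(W)\le22sh_j+2\sum_{W'\subset W}\kappa(W'),
\end{equation}
where the sum is over windows of all levels. In particular, $L_0=L([0,N])\le CsN$.

We now show that $(0,N)$ brackets many points. Let $n_k\le N<n_{k+1}$. Then $g_N$ is the part of the Taylor series of $q_Nf$ consisting of the terms of degree at least $n_k+N+1$. Also, $|q_N|\le(R/r)^{n_k}\max_\Gamma|q_N|$ on $\{z:|z|=R\}$. Since $r\le R/2$, Cauchy's estimate gives
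\[\max_\Gamma|g_N|\le2M(R)(r/R)^{N+1}\max_\Gamma|q_N|\le e^N(r/R)^N\max_\Gamma|q_N|.\]
Hence, by \eqref{three},
\[\Lambda=\log\Big(\min_\Gamma|g_0/g_N|\Big/\max_\Gamma|q_0/q_N|\Big)\ge N(A\log\ell-C).\]
By \eqref{margin}, the pair $(0,N)$ brackets $x$ with margin $L_0$ for all $x$ in an interval $Y$ of length $\Lambda-2L_0$, provided that this number is positive.

Next we discard some of these points. For a cell $I=[c,d]$ of level $j\ge1$, let $\theta(I)$ be the maximum of $L(W)$ over the windows $W\supset I$ of level $j-1$. We call $I$ {\it flat} if $|y_d-y_c|\le2\theta(I)$; the cell $[0,N]$ is not regarded as flat. Let $X$ be the union of the intervals $[y_c-3\theta(I),y_c+3\theta(I)]$, taken over the maximal flat cells $I=[c,d]$.

These cells have total length at most $N$. Also, a given window lies in at most three windows of each level, and each of these contains at most four cells of the next level. So, by \eqref{Lbound} and \eqref{three}, the measure of $X$ is at most
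\[6\sum_I\theta(I)\le6\Big(44sN+24(\ell+1)\sum_W\kappa(W)\Big)\le CsN.\]
Thus, if the absolute constant $A$ is large enough, then we can fix a point $x\in Y\setminus X$.

Finally, we show by induction that for $0\le j\le\ell+1$ there is a window $W=[a,b]$ of level $j$ such that
\begin{quote}
$(a,b)$ brackets $x$ with margin $L(W)$, and no cell of level $j$ in $W$ is contained in a flat cell.
\end{quote}
This is true for $j=0$. Suppose that it holds for some $j\le\ell$. Call a grid point $t\in W$ of level $j+1$ {\it low} if $y_t\le x-L(W)$, {\it high} if $y_t\ge x+L(W)$, and {\it neutral} otherwise. Then $a$ is low and $b$ is high.

Let $I\subset W$ be a cell of level $j+1$ which is contained in a flat cell. By the induction hypothesis, $I$ is itself a maximal flat cell. Since $x\notin X$, the values of $y_t$ at the ends of $I$ lie on the same side of $x$, at a distance greater than $\theta(I)\ge L(W)$ from it. Thus the ends of $I$ are both low or both high. In particular, no two adjacent grid points are neutral, because the cell between them would be flat.

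Let $d$ be the first high point and let $c$ be the last low point before $d$. The grid points between them are neutral, so there is at most one, and $W'=[c,d]$ is a window of level $j+1$. By the previous paragraph, neither of its at most two cells of level $j+1$ is contained in a flat cell. By Lemma~\ref{transfer}, the pair $(c,d)$ brackets $x$ with margin $L(W)-2\Omega(W)-3\ge L(W')$. This completes the induction.

At level $\ell+1$ we obtain a pair $(a,b)$, with $b-a\le1$, which brackets $x$ with margin~3. Since $y_a\ne y_b$, the interval $(a,b]$ contains exactly one of the integers $n_{k+1}$. Then \eqref{margin} gives \eqref{dom}, as required.
\end{proof}

Our last lemma is an elementary form of the small norm argument for Riemann--Hilbert problems; compare [\ref{Wie}].

\begin{lemma}\label{stable}
Suppose that \eqref{dom} holds, where $m=n_k$ and $n=n_{k+1}$. If $Z$ is a list of $2n+1$ nodes with $\|Z\|\le r/50$, then no denominator for $Z$ has a zero in $\{z:|z|\le r/2\}$.
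\end{lemma}

\begin{proof}
After dividing $p_m$, $q_m$ and $g_m$ by $\sigma$, we can assume that $\sigma=1$. By \eqref{count},
\[D=q_ng_m-q_mg_n=p_nq_m-p_mq_n\]
is a non-zero constant multiple of $z^{n+m}$. By \eqref{dom} and Rouch\'e's theorem, $q_ng_m$ has $n+m$ zeros inside $\Gamma$. These are all accounted for by the zero of $g_m$ at 0, so $q_n$ has no zeros in $\{z:|z|\le r\}$. It also follows from \eqref{dom} that
\begin{equation}\label{green}
|q_ig_j|\le2|D|\quad\text{on }\Gamma,\qfor i,j\in\{m,n\}.
\end{equation}

Let $Q$ be a denominator for $Z$, with numerator $P$, and put $E=Qf-P$ and
\[U=\frac{Qg_m-q_mE}D=\frac{Pq_m-p_mQ}D,\qquad V=\frac{q_nE-Qg_n}D=\frac{p_nQ-Pq_n}D.\]
Then $Q=Uq_n+Vq_m$ and $E=Ug_n+Vg_m$. Counting degrees, we see that $U$ is a polynomial in $1/z$, with constant term $u$ say, and that $z^{m-n-1}V$ is a polynomial in $1/z$ with constant term zero.

Let $\chi=1-z^{2n+1}/\omega_Z$. On $\Gamma$ we have $|\omega_Z/z^{2n+1}-1|\le e^{1/50}-1$, so $|\chi|\le1/20$. Both $(1-\chi)E$ and $g_n$ are entire and vanish at 0 to order at least $2n+1$. Therefore the functions
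\[U+\frac{\chi q_mE}D\quad\text{and}\quad z^{m-n-1}\Big(V-\frac{\chi q_nE}D\Big)\]
are entire. Let $\|\cdot\|_2$ denote the $L^2$ norm for normalised arc length on $\Gamma$. Projecting these two functions orthogonally onto the negative powers of $z$, we obtain
\[\|U-u\|_2\le\|\chi q_mE/D\|_2\quad\text{and}\quad\|V\|_2\le\|\chi q_nE/D\|_2.\]
By \eqref{green}, each right-hand side is at most $(\|U\|_2+\|V\|_2)/10$. So the number $\delta=\|U-u\|_2+\|V\|_2$ satisfies $\delta\le(|u|+\delta)/5$; that is, $\delta\le|u|/4$. In particular, $u\ne0$, since $Q\not\equiv0$.

The function $Q/q_n-u=U-u+Vq_m/q_n$ is analytic in $\{z:|z|\le r\}$ and has norm at most $\delta$. By the Cauchy--Schwarz inequality, applied to its Taylor series,
\[|Q(z)/q_n(z)-u|\le2\delta/\sqrt3<|u|,\qfor|z|\le r/2.\]
Hence $Q$ has no zeros in this disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Choose $\mu'$ with $\mu<\mu'<1/\beta$, and let $R\to\infty$ through values for which $\log M(R)\le R^{\mu'}$. Take $N=2^\ell$ in $[R^{\mu'},2R^{\mu'})$. Since $\mu'\beta<1$, we have $\rho=R/\ell^A\ge50N^\beta$ for large $R$. Let $r$ and $m<n\le N$ be given by Lemma~\ref{pair}, and let $S$ be the set of all the values of $n$ obtained in this way. Since $r\ge50n^\beta$, part~(a) follows from Lemma~\ref{stable}.

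To see that $S$ is infinite, note that \eqref{dom} gives $|f-p_n/q_n|\le|f-p_m/q_m|/100$ on $\Gamma$, and hence
\[M(r)\le2\max_\Gamma\big(|p_n/q_n|+|p_m/q_m|\big).\]
If $S$ were finite, then $M(r)$ would be bounded by a fixed power of $r$ for arbitrarily large $r$. This is impossible, since $f$ is transcendental.

To prove part~(b), take any $b>0$ such that all the nodes lie in $\{z:|z|\le b\}$, and let $Q$ be a denominator for $Z_n$. By Hermite's formula,
\[f(z)-[n/n]_{Z_n}(z)=\frac1{2\pi i}\int_{|\zeta|=9b}\frac{\omega_{Z_n}(z)}{\omega_{Z_n}(\zeta)}\,\frac{Q(\zeta)}{Q(z)}\,\frac{f(\zeta)}{\zeta-z}\,d\zeta,\qfor|z|\le b.\]
The first factor in the integrand has modulus at most $4^{-2n-1}$. For large $n\in S$, all the zeros of $Q$ have modulus at least $11b$, by part~(a), so the second factor has modulus at most $2^n$. Thus
\[|f(z)-[n/n]_{Z_n}(z)|\le8^{-n}M(9b),\qfor|z|\le b.\]
This completes the proof of Theorem~\ref{pos}.
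\end{proof}

\section{An example}
\setcounter{example}{0}

Once poles are allowed, we can prescribe the coefficients in \eqref{cf}, and the method of Section~2 then applies to functions of slower growth.

\begin{example}
There exist a transcendental meromorphic function $f$ with $T(r,f)=O(r)$, a closed disc about $0$ on which $f$ is analytic, and points $a_n$ in this disc, such that $[n/n]_{a_n}$ has a pole at $0$ for all sufficiently large $n$.
\end{example}

\begin{proof}
Choose $\lambda\ge1$ so large that each of $T_0$ and $T_1$ has a zero in $\Delta=\{t:|t|<2^{-11}\lambda\}$, and define $f$ by \eqref{cf} with
\[c_j=(-1)^{j+1}/(j+\lambda)^2.\]
Since $\sum|c_j|<\infty$, the three-term recurrence shows that the numerators and the denominators of the convergents tend to entire functions, whose moduli are at most
\[(1+|z|)\prod_{j\ge1}\big(1+|z|^2/j^2\big)\le(1+|z|)e^{\pi|z|}.\]
The limit of the denominators takes the value 1 at 0. Thus $f$ is meromorphic with $T(r,f)=O(r)$, and it is not rational because the continued fraction does not terminate. We now have $\|J\|\le2/\lambda$, so $f$ is analytic in $\{z:|z|<\lambda/2\}$.

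We follow Section~2, with the circle $\{z:|z|=\lambda/4\}$ in place of the unit circle and with $a=t/2$. For $|l-n|$ bounded we have $n\gamma_l-\eps_l\to0$, so the Taylor coefficients of $\tau_{n,m}$ have the same limits as before. Also, $|\gamma_l|\le2/n$ for $l\ge n/2$ and $|\gamma_l|\le1/\lambda$ for all $l$, so \eqref{rows} holds with $|a|/\lambda$ in place of $|a|$. Hence $\tau_{n,m}-T_{m\bmod2}\to0$ locally uniformly in $\Delta$. Since $Q_{n,t}(0)=\tau_{n,n}(t)$, the proof of Theorem~\ref{neg} applies with $w=0$. It gives points $a_n=t_n/2\ne0$, with $t_n\in\Delta$, such that $[n/n]_{a_n}$ has a pole at 0 for all large $n$.
\end{proof}

\section{References}
\begin{enumerate}

\item\label{BGW} G.A. Baker, Jr., J.L. Gammel and J.G. Wills, An investigation of the applicability of the Pad\'e approximant method, {\it J. Math. Anal. Appl.}, 2 (1961), 405--418.

\item\label{BGM} G.A. Baker, Jr. and P. Graves-Morris, {\it Pad\'e approximants}, second edition, Cambridge University Press, 1996.

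\item\label{Bus} V.I. Buslaev, On the Baker--Gammel--Wills conjecture in the theory of Pad\'e approximants, {\it Sb. Math.}, 193 (2002), 811--823.

\item\label{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, {\it Ann. of Math.} (2), 154 (2001), 155--203.

\item\label{KY} Y. Kodama and J. Ye, Toda hierarchy with indefinite metric, {\it Physica D}, 91 (1996), 321--339.

\item\label{Lev} B.Ya. Levin, {\it Distribution of zeros of entire functions}, revised edition, American Mathematical Society, 1980.

\item\label{L85} D.S. Lubinsky, Pad\'e tables of a class of entire functions, {\it Proc. Amer. Math. Soc.}, 94 (1985), 399--405.

\item\label{L03} D.S. Lubinsky, Rogers--Ramanujan and the Baker--Gammel--Wills (Pad\'e) conjecture, {\it Ann. of Math.} (2), 157 (2003), 847--889.

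\item\label{L18} D.S. Lubinsky, Exact interpolation, spurious poles, and uniform convergence of multipoint Pad\'e approximants, {\it Mat. Sb.}, 209 (2018), no.~3, 150--167.

\item\label{L19} D.S. Lubinsky, On uniform convergence of diagonal multipoint Pad\'e approximants for entire functions, {\it Constr. Approx.}, 49 (2019), 149--174.

\item\label{NS} E.M. Nikishin and V.N. Sorokin, {\it Rational approximations and orthogonality}, American Mathematical Society, 1991.

\item\label{Pom} Ch. Pommerenke, Pad\'e approximants and convergence in capacity, {\it J. Math. Anal. Appl.}, 41 (1973), 775--780.

\item\label{Wal} H. Wallin, The convergence of Pad\'e approximants and the size of the power series coefficients, {\it Applicable Anal.}, 4 (1974), 235--251.

\item\label{Wie} F. Wielonsky, Riemann--Hilbert analysis and uniform convergence of rational interpolants to the exponential function, {\it J. Approx. Theory}, 131 (2004), 100--148.

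\end{enumerate}

\end{document}
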